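\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\NQ}{\mathbf{Q}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\fcom}{\mathsf{fcom}}
\newcommand{\kcap}{\mathsf{cap}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\title{Cubical Models with Two Connections:\\
Weak Equivalences Determine the Cofibrations}
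\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cubical model of univalent type theory depends on a cube category and on a
class of \emph{cofibrations}, the shapes of tubes allowed in Kan composition. We
study whether the models on Cartesian cubes with both connections present the
homotopy theory of spaces. We show that they do not, for every cofibration
classifier other than that of all monomorphisms. The result covers face
formulas, equations between dimension terms, and every other language with fewer
than continuum many cofibrations. Excluded middle fails in each of these models,
although the metatheory is classical. We also prove a \emph{separation theorem}:
a classifier containing the diagonal can be recovered from the weak equivalences
of its model. The proofs treat formal composites as programs and show that their
evaluation is coherent under dimension substitution.
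\end{abstract}

\section{Introduction}

One would like a theorem of synthetic homotopy theory, proved in a cubical type
theory, to be a theorem about spaces. This leads to the question of which
cubical models present spaces. Buchholtz and Sattler found that most of the
original ones do not \citep{sattler18talk}. The equivariant Cartesian model does
\citep{accrs}, as does the model with one connection \citep{cs22}. The
outstanding case is that of the \emph{Dedekind cubes}, which have diagonals and
both connections but no reversal \citep{sw21,cs26}.

\paragraph{Cofibrations}

A cube category does not determine a model. One must also say where the tubes of
an open box may be attached. \citet{cchm} allow positive combinations of the
equations $x=0$ and $x=1$, and \citet{afh} add diagonals $x=y$. General
constructions of models take the class of cofibrations as a parameter
\citep{op18,abcfhl,cms20,chs26}. Comparisons with spaces usually take it to be
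the class $\Omega$ of all subobjects of cubes.

On Dedekind cubes these choices are far apart. Whether a map satisfies an
equation depends only on its image. But the monotone bijections from the square
$\{0<1\}^2$ to the four-element chain have no monotone sections, so each
generates a subobject that equations cannot define. We show that every such
difference between classes of cofibrations can be seen in the homotopy theory.

\paragraph{Results}

A \emph{language} is a class $\Phi$ of subobjects of cubes that contains the end
points and is closed under substitution and disjunction. A \emph{classifier} is
also closed under $\forall$ and dependent conjunction, as in \citet{op18}. Each
language has its fibrations and its weak equivalences, which we call
\emph{$\Phi$-equivalences}. Section~\ref{sec:sets} gives the definitions. We
work in ZFC.

\begin{theorem}[Separation]\label{thm:sep}
Let $\Phi$ and $\Psi$ be classifiers, where $\Psi$ has diagonals. Every
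$\Psi$-equivalence is a $\Phi$-equivalence if and only if $\Psi\subseteq\Phi$.
\end{theorem}

\begin{theorem}[Comparison with spaces]\label{thm:spaces}
Let $\Phi_0$ be a language contained in a classifier other than $\Omega$.
\begin{enumerate}
\item There is a cubical set $X$ whose triangulation is a single point, such
that $X\to1$ is not a $\Phi_0$-equivalence.
\item No model structure for $\Phi_0$ is connected to the Kan--Quillen model
structure by a zigzag of Quillen equivalences.
\item There are a $\Phi_0$-fibrant cubical set $Z$ and a $\Phi_0$-fibration
$T\to Z$ that is a family of propositions, such that $\neg\neg T$ has a section
and $T$ has none. Thus excluded middle fails.
\end{enumerate}
\end{theorem}

\begin{theorem}[Small languages]\label{thm:small}
Every language of cardinality less than $2^{\aleph_0}$ is contained in a
classifier that has diagonals and is not $\Omega$. There are at least
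$2^{\aleph_0}$ classifiers with diagonals.
\end{theorem}

So the Dedekind model does not present spaces when its cofibrations are face
formulas, or equations between dimension terms, or those of any other countable
syntax. Moreover, this one cube category carries continuum many models with
pairwise different weak equivalences. \citet{sw21} pose their question for
$\Phi=\Omega$. That is the one classifier for which we do not decide it, and
nothing below depends on its answer.

\paragraph{Coherent evaluation}

Our method comes from the computational type theory of \citet{afh}. There the
circle is generated by its constructors and by formal composites $\fcom$, which
reduce as soon as a substitution makes one of their constraints true. Evaluation
therefore fails to commute with dimension substitution. The key idea is to
require only that the two orders give \emph{related} results, and to verify this
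by cases on which constraints become true.

We apply this idea to a different evaluation relation, which replaces a formal
composite by its cap. Given a subobject outside $\Phi$, we define a class of
cubes, called \emph{probes}, along which no cofibration of $\Phi$ can vary in an
essential way. Every probe in a fibrant replacement of $X$ evaluates, after a
restriction, to a probe in $X$, and it does so coherently. This yields an
invariant of $\Phi$-equivalences. We then build a cubical set with a probe that
cannot be deformed at all.

\paragraph{Related work}

The closest antecedents are the counterexamples of Buchholtz and Sattler
\citep{sattler18talk,cs24talk}. They test a fibrant replacement by mapping into
it from the quotient of a cube by a symmetry, and we borrow the strategy of
testing against a quotient. Connections contract the quotients by permutations,
so those examples do not apply here. Our quotients are of another kind, and must
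be allowed to shrink during the argument. We manage this with regular open sets,
as in forcing.

The free fibrant replacement is standard \citep{garner09,gs17,chm18}.
\citet{uemura19} obtains badly behaved propositions by working inside
assemblies; ours occur over classical sets. Our use of graphs in
Section~\ref{sec:small} is related to the use of crown posets by \citet{cs22}.
\citet{sattler25} has announced a model with two connections that presents
spaces. It is not a direct instance of the construction considered here
\citep{cs26}.

\section{Cubical sets}\label{sec:sets}

Let $\Lat$ be the category of nonempty finite lattices and all \emph{monotone}
maps. We take the carriers to be hereditarily finite sets, so that $\Lat$ is
countable. Write $[n]=\{0<\dots<n\}$ and $\I=[1]$. Every finite lattice is a
retract of a cube $\I^n$, so presheaves on $\Lat$ are equivalent to presheaves
on the Dedekind cubes \citep{sattler18idem,sw21}. We call them \emph{cubical
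sets}, and identify each lattice with the cubical set it represents.

For $x\in X(L)$ and $a:L'\to L$ we write $xa$ for the restriction. The
\emph{triangulation} $i^*X$ is the restriction of $X$ to the chains $[n]$. The
functor $i^*$ preserves limits, has a right adjoint, and sends $\I$ to
$\Delta^1$.

\subsection{Cofibrations}

A \emph{sieve} on $L$ is a subobject of $L$, that is, a set of maps into $L$
closed under precomposition. We write $\Omega$ for the set of all sieves and
$a^*\phi$ for the pullback of $\phi$ along $a$. For a sieve $\phi$ on
$L\times K$, put $\forall_K\phi=\{a:L'\to L\mid a\times K\in\phi\}$.

\begin{definition}\label{def:classifier}
A set $\Phi$ of sieves is a \emph{language} if it satisfies (1--2) below, and a
\emph{classifier} if it satisfies (1--4).
\begin{enumerate}
\item $\Phi$ contains the two end points of $\I$ and is closed under pullback.
\item $\Phi$ is closed under binary union.
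\item $\Phi$ is closed under $\forall_\I$.
\item If $\psi\subseteq\phi$, $\phi\in\Phi$, and $a^*\psi\in\Phi$ for every
$a\in\phi$, then $\psi\in\Phi$.
\end{enumerate}
It \emph{has diagonals} if it contains the diagonal of $\I\times\I$. An
inclusion $U\subseteq V$ is a \emph{$\Phi$-cofibration} if
$\{a\mid va\in U\}\in\Phi$ for every element $v$ of $V$.
\end{definition}

Every language contains the empty and maximal sieves, which are pullbacks of an
end point. A classifier is closed under binary intersection by (1) and (4). It
is also closed under every $\forall_K$: if $e:\I^n\to K$ is a split epimorphism,
then $\forall_K\phi=\forall_{\I^n}(L\times e)^*\phi$.

\subsection{Fibrations and equivalences}

\begin{definition}
Let $\Phi$ be a language. A \emph{$\Phi$-box} is an inclusion
\[
(U\times\I)\cup(V\times\{\e\})\subseteq V\times\I
\]
where $U\subseteq V$ is a $\Phi$-cofibration and $\e\in\{0,1\}$. A
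\emph{$\Phi$-fibration} is a map with the right lifting property against all
$\Phi$-boxes. Write $[Y,W]$ for the set of maps $Y\to W$ modulo zigzags of
homotopies $Y\times\I\to W$. A map $Y\to Y'$ is a \emph{$\Phi$-equivalence} if
$[Y',W]\to[Y,W]$ is bijective for every $\Phi$-fibrant $W$.
\end{definition}

By Lemma~\ref{lem:filling} below, the $\Phi$-fibrations are the maps that admit
a uniform Kan operation, and hence are the types of the model. A fibration
$T\to Z$ is a \emph{family of propositions} if the two projections
$T\times_ZT\to T$ are homotopic over $Z$.

A \emph{model structure for $\Phi$} is a model structure whose fibrations are
the $\Phi$-fibrations, and whose cofibrations are monomorphisms and include the
$\Phi$-cofibrations. See \citet{sattler17} and \citet{cms20} for constructions.
In any such structure all objects are cofibrant and $Y\times\I$ is a cylinder on
$Y$, so the weak equivalences are the $\Phi$-equivalences.

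\begin{remark}
If $\Phi$ has diagonals, one gets the same fibrations by allowing the cap to lie
at an arbitrary $r:V\to\I$, as \citet{afh} do. Indeed, writing $i$ for the
coordinate on $\I$, consider
\[
(U\times\I)\cup\{i=r\}\ \subseteq\ (U\times\I)\cup\{i\le r\}\ \subseteq\
V\times\I.
\]
Both inclusions are $\Phi$-cofibrations. The homotopies
$i\mapsto i\vee(j\wedge r)$ and $i\mapsto i\wedge(j\vee r)$, respectively,
deform the codomain into the domain while preserving the domain. Each inclusion
is therefore a retract of a $\Phi$-box.
\end{remark}

\begin{lemma}\label{lem:llp}
A map $Y\to Y'$ with the left lifting property against $\Phi$-fibrations is a
$\Phi$-equivalence.
\end{lemma}
\begin{proof}
Let $W$ be fibrant. Every map $Y\to W$ extends to $Y'$, which gives
surjectivity. If $U\subseteq V$ is a $\Phi$-cofibration then so is
$(U\times\I)\cup(V\times\{0,1\})\subseteq V\times\I$. By transposition,
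$W^\I\to W\times W$ is a $\Phi$-fibration. Now suppose that two maps $Y'\to W$
are connected by a zigzag on $Y$. Extend the intermediate maps to $Y'$, and then
extend each homotopy by lifting against $W^\I\to W\times W$.
\end{proof}

\section{Formal composites}\label{sec:fcom}

Fix a language $\Phi$ and a map $p:E\to Z$. An \emph{open box} at $L$ is a tuple
$b=(\e,\phi,v,u)$, where $\e\in\{0,1\}$, $\phi\in\Phi$ is a sieve on $L$,
$v:L\times\I\to Z$, and
\[
u:(\phi\times\I)\cup(L\times\{\e\})\to E
\]
lies over $v$. A \emph{pair} at $L$ is $b=(e_0,e_1)\in(E\times_ZE)(L)$; for a
pair we set $\e=0$. The \emph{entries} of $b$ are the values of $u$, or the
restrictions of $e_0$ and $e_1$.

The construction has two variants. In the \emph{plain} variant, $\Bx(E)$ is the
cubical set of open boxes. In the \emph{truncated} variant it contains both the
open boxes and the pairs. We regard $(b,t)\in(\Bx(E)\times\I)(L)$ as lying over
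$v\langle\id,t\rangle$ or $pe_0$, respectively.

\begin{definition}
The element $(b,t)$ is \emph{reducible} in the following cases.
\begin{enumerate}
\item $b$ is an open box, and $\phi$ is maximal or $t$ is constantly $\e$. The
\emph{reduct} is $u\langle\id,t\rangle$.
\item $b$ is a pair and $t$ is constantly $0$ or $1$. The reduct is $e_t$.
\end{enumerate}
We write $\kcap(b)$ for the reduct of $(b,\e)$. A \emph{filling} is a map
$\Bx(E)\times\I\to E$ over $Z$ that sends reducible elements to their reducts.
\end{definition}

The reducible elements form a subobject $\Red(E)\subseteq\Bx(E)\times\I$, and
this inclusion is a $\Phi$-cofibration.

\begin{lemma}\label{lem:filling}
In the plain variant, $p$ has a filling if and only if it is a $\Phi$-fibration.
In the truncated variant, a map with a filling is a $\Phi$-fibration and a
family of propositions.
\end{lemma}
\begin{proof}
Among the open boxes with a given $\e$, those with $\phi$ maximal form a
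$\Phi$-cofibration. In the plain variant, $\Red(E)\subseteq\Bx(E)\times\I$ is
the coproduct of the two resulting $\Phi$-boxes, so a fibration has a filling.
Conversely, a lifting problem for a box on $U\subseteq V$ assigns an open box to
each element of $V$. Composing the resulting map $V\times\I\to\Bx(E)\times\I$
with a filling solves the problem. On pairs, a filling is the required homotopy
between the projections.
\end{proof}

\begin{lemma}\label{lem:free}
In either variant, every map $Y\to Z$ factors as $Y\subseteq E\to Z$, where $E$
has a filling $\fcom$ and an ordinal-valued function $\rk$ such that:
\begin{enumerate}
\item $\fcom$ maps the irreducible elements bijectively onto the elements of $E$
outside $Y$;
\item $\rk(xa)\le\rk(x)$, and if $(b,t)$ is irreducible then every entry of $b$
has smaller rank than $\fcom(b,t)$; and
\item in the plain variant, $Y\subseteq E$ has the left lifting property against
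$\Phi$-fibrations.
\end{enumerate}
\end{lemma}
\begin{proof}
We define an increasing chain $E_\lambda$ over $Z$, with compatible maps
$\fcom:\Bx(E_\lambda)\times\I\to E_{\lambda+1}$. Put $E_0=Y$ and take unions at
limits. Let $E_{\lambda+1}$ be the pushout of the inclusion
\[
\Red(E_\lambda)\cup\bigcup_{\mu<\lambda}(\Bx(E_\mu)\times\I)
\ \subseteq\ \Bx(E_\lambda)\times\I
\]
along the map to $E_\lambda$ given by reducts and by the earlier $\fcom$s. Let
$E=E_{\omega_1}$. Each $b$ has countably many entries, so
$\Bx(E)=\bigcup_{\lambda<\omega_1}\Bx(E_\lambda)$ and $\fcom$ is a filling.

Let $\rk(x)$ be the least $\lambda$ with $x\in E_\lambda$. The elements added at
step $\lambda+1$ are exactly the irreducible $(b,t)$ for which $b$ first appears
in $\Bx(E_\lambda)$. This proves (1--2).

For part (3), take a fibration $W\to W'$ with a filling $\mathsf{fill}$, and
compatible maps $Y\to W$ and $h:E\to W'$. Having defined a lift $\ell$ on
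$E_\lambda$, put
\[
\ell(\fcom(b,t))=\mathsf{fill}\bigl((\e,\phi,h\circ\fcom(b,-),\ell\circ u),t\bigr)
\]
for $b=(\e,\phi,v,u)\in\Bx(E_\lambda)$. This is natural in $(b,t)$, and agrees
with the previous definition on reducible elements and on earlier boxes. It
therefore extends $\ell$ to the pushout.
\end{proof}

We call $E$ the \emph{free} extension of $Y$ over $Z$. When $Z=1$ and the
variant is plain, we write it $RY$.

\section{Probes and coherent evaluation}\label{sec:probes}

Throughout this section, $\Phi$ is a classifier and $S\notin\Phi$ is a sieve on
a lattice $N$. From these data we construct an invariant of $\Phi$-equivalences.

\subsection{Stages}

Some maps $g:M\to N$ satisfy $g^*S\notin\Phi$; the identity is one. Among their
images, choose a subset $P\subseteq N$ of least cardinality, and give it the
induced order.

\begin{definition}
A \emph{stage} is a map $g:M\to N$ in $\Lat$ with image $P$ and
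$g^*S\notin\Phi$. A \emph{refinement} of $g$ is a map $a:M'\to M$ with
$(ga)^*S\notin\Phi$.
\end{definition}

By minimality of $P$, if $a$ refines $g$ then $ga$ is a stage. No stage belongs
to $S$, because maximal sieves are in $\Phi$. The poset $P$ has a least and a
greatest element, being the image of a lattice. These are distinct, because the
pullback of $S$ along a constant map is empty or maximal.

For any poset $M$, let $DM$ be $M\times\I$ with a new least element $\lo$ and a
new greatest element $\hi$. This is functorial, and $DM$ is a lattice if $M$ is.
When $M$ has least and greatest elements, let $\pi:DM\to M$ send $(m,j)$ to $m$,
$\lo$ to the least element, and $\hi$ to the greatest. We regard a stage $g$ as
a map to $P$, so that $Dg:DM\to DP$ is surjective.

\begin{definition}
Let $\NQ(L)$ be the set of monotone maps $L\to DP$. Such a map $f$ is
\emph{dead} if it is not surjective, or if $\pi f:L\to P\subseteq N$ belongs to
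$S$. Otherwise it is \emph{live}. The dead maps form a subobject
$A\subseteq\NQ$. For a stage $g:M\to N$, let $A_g$ be the sieve
$\{d\mid Dg\circ d\in A\}$ on $DM$.
\end{definition}

The map $Dg$ is live, since $g\notin S$ factors through $\pi\circ Dg$. Because
$DP$ has more than two elements, $A_g$ contains every vertex $[0]\to DM$ and
every edge $\I\to DM$. It follows that $A_g$ is \emph{connected}: any two of its
elements are joined by a zigzag of restrictions. Indeed, every element restricts
to a vertex, and every vertex is joined to $\lo$ by an edge.

The next lemma is the only place where this section uses parts (3--4) of
Definition~\ref{def:classifier}.

\begin{lemma}[Density]\label{lem:density}
Let $g:M\to N$ be a stage, and let $\chi\in\Phi$ be a sieve on $DM\times K$ with
$d\times K\in\chi$ for all $d\in A_g$. Then $Da\times K\in\chi$ for some
refinement $a$ of $g$.
\end{lemma}
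\begin{proof}
Let $\phi=\{a:M'\to M\mid Da\times K\in\chi\}$. Define $e_M:M\times[3]\to DM$ by
sending $(m,0),(m,1),(m,2),(m,3)$ to $\lo,(m,0),(m,1),\hi$ respectively. This is
natural in $M$. It has a monotone section, which sends $\lo$ to $(\bot,0)$,
$(m,j)$ to $(m,j+1)$, and $\hi$ to $(\top,3)$. Hence
\[
\phi=\forall_{[3]\times K}\,(e_M\times K)^*\chi\in\Phi.
\]

Next we show $g^*S\subseteq\phi$. Suppose $ga\in S$. If the image of $ga$ is not
$P$, then $D(ga)$ is not surjective. If the image is $P$, then $ga$ preserves
least and greatest elements, so $\pi\circ D(ga)=ga\circ\pi\in S$. In both cases
$Da\in A_g$, and so $a\in\phi$.

If no $a\in\phi$ were a refinement, then $a^*(g^*S)\in\Phi$ for all $a\in\phi$.
Part (4) of Definition~\ref{def:classifier} would give $g^*S\in\Phi$, contrary
to the definition of a stage.
\end{proof}

\subsection{Probes and decisions}

\begin{definition}
A \emph{probe} in a cubical set $Y$ consists of a stage $g:M\to N$, a lattice
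$K$, and an element $x\in Y(DM\times K)$ for which there is $c\in Y(K)$ with
\[
x(d\times K)=c\,\pr\qquad\text{for all }d\in A_g,
\]
where $\pr$ is the projection to $K$. The element $c$ is unique, and is called
the \emph{core}.
\end{definition}

We usually write just $x$ for a probe. There are two commuting ways to restrict
it. For a refinement $a$ of $g$, the \emph{refinement} $x[a]=x(Da\times K)$ is a
probe at stage $ga$ with the same core. For $k:K'\to K$, the \emph{substitution
instance} $x\langle k\rangle=x(DM\times k)$ is a probe at stage $g$ with core
$ck$. Maps of cubical sets send probes to probes and commute with both
operations.

\begin{definition}\label{def:dec}
A \emph{decision} on $Y$ is a set $\alpha$ of probes in $Y$ satisfying:
\begin{description}
\item[Regularity.] $x\in\alpha$ if and only if every refinement of $x$ has a
refinement in $\alpha$.
\item[Coherence.] $x\in\alpha$ if and only if $x\langle k\rangle\in\alpha$, for
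each $k$.
\end{description}
We write $\Dec(Y)$ for the set of decisions. A map $f:Y'\to Y$ acts by
$f^*\alpha=\{x\mid fx\in\alpha\}$.
\end{definition}

Regularity implies that $\alpha$ is closed under refinement. The empty set is a
decision.

\begin{lemma}\label{lem:homotopy}
Homotopic maps act equally on decisions.
\end{lemma}
\begin{proof}
Let $H$ be a homotopy from $f_0$ to $f_1$, and $x$ a probe with parameter $K$.
Then $H\circ(x\times\I)$ is a probe with parameter $K\times\I$. Both $f_0x$ and
$f_1x$ are substitution instances of it, so coherence applies.
\end{proof}

\subsection{Evaluation}

Let $Y\subseteq E$ be a free extension, in either variant.

\begin{definition}
For probes in $E$, we write $x\longmapsto x'$ when $x=\fcom(b,t)$, the element
$(b,t)$ is a probe in $\Bx(E)\times\I$ with irreducible core, and
$x'=\kcap(b)$. We write $x\Downarrow y$ when $x\longmapsto^*y$ and $y$ lies in
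$Y$.
\end{definition}

An element with an irreducible restriction is itself irreducible. Thus, by
Lemma~\ref{lem:free}, stepping is deterministic and lowers rank, and elements of
$Y$ do not step. Refinement preserves cores, so $x\longmapsto x'$ implies
$x[a]\longmapsto x'[a]$. Substitution need not preserve steps, since it can make
the core reducible.

If $(b,t)$ is a probe with core $(b_0,t_0)$, then $t=t_0\,\pr$, because $A_g$
contains all vertices. Let $w_b$ be the probe with parameter $K\times\I$ given
by $\fcom(b,-)$. Then
\begin{equation}\label{eq:filler}
\fcom(b,t)=w_b\langle(\id,t_0)\rangle
\qquad\text{and}\qquad
\kcap(b)=w_b\langle(\id,\e)\rangle.
\end{equation}

\begin{lemma}[Progress]\label{lem:progress}
Every probe $x$ in $E$ lies in $Y$, or has a refinement of smaller rank, or
steps. Consequently, every probe has a refinement that evaluates.
\end{lemma}
\begin{proof}
Suppose $x$ is not in $Y$, so that $x=\fcom(b,t)$ with $(b,t)$ irreducible. Let
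$\chi\in\Phi$ be the sieve on which $(b,t)$ becomes reducible. There are two
cases.
\begin{enumerate}
\item $d\times K\in\chi$ for every $d\in A_g$.

By Lemma~\ref{lem:density}, $(b,t)$ becomes reducible on some refinement $a$.
Then $x[a]$ is an entry of $b$, and has smaller rank than $x$.

\item $(b,t)(d\times K)$ is irreducible for some $d\in A_g$.

Call any such $d$ \emph{good}. Let $c$ be the core of $x$. For good $d$, the
element $c\,\pr=x(d\times K)$ is outside $Y$, and hence so is $c$. Write
$c=\fcom(b_0,t_0)$ with $(b_0,t_0)$ irreducible. Every projection to $K$ is a
split epimorphism, so $(b_0,t_0)\pr$ is irreducible too. By the injectivity in
Lemma~\ref{lem:free}(1), an element $d\in A_g$ is good if and only if
\[
(b,t)(d\times K)=(b_0,t_0)\pr.
\]
This equation shows that restrictions of good elements are good. By definition,
an element with a good restriction is good. Since $A_g$ is connected, all its
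elements are good. Thus $(b,t)$ is a probe with irreducible core, and $x$ steps.
\end{enumerate}
The last assertion follows by induction on rank, because steps are preserved by
refinement.
\end{proof}

\begin{lemma}\label{lem:unique}
In either variant, the restriction map $\Dec(E)\to\Dec(Y)$ is injective.
\end{lemma}
\begin{proof}
Let $\beta\in\Dec(E)$. If $x\longmapsto x'$, then $x\in\beta$ if and only if
$x'\in\beta$, by \eqref{eq:filler} and coherence. So two decisions that agree on
$Y$ agree on all probes that evaluate. By Lemma~\ref{lem:progress} and
regularity, they agree everywhere.
\end{proof}

\begin{lemma}[Coherent evaluation]\label{lem:coherent}
In the plain variant, $\Dec(E)\to\Dec(Y)$ is bijective.
\end{lemma}
\begin{proof}
Given $\alpha\in\Dec(Y)$, define
\[
\beta=\{x\mid\text{for all refinements $a$, if $x[a]\Downarrow y$ then
$y\in\alpha$}\}.
\]
On probes in $Y$ this agrees with $\alpha$. If $x\longmapsto x'$, then $x[a]$
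and $x'[a]$ have the same value for each $a$, so
\begin{equation}\label{eq:step}
x\in\beta\iff x'\in\beta.
\end{equation}
By Lemma~\ref{lem:unique}, it remains only to show that $\beta$ is a decision.

\emph{Regularity.} The set $\beta$ is closed under refinement by definition.
Conversely, suppose every refinement of $x$ has a refinement in $\beta$, and let
$x[a]\Downarrow y$. For each $a'$ there is $a''$ with $x[aa'a'']\in\beta$. This
probe evaluates to $y[a'a'']$, which therefore lies in $\alpha$. Regularity of
$\alpha$ gives $y\in\alpha$.

\emph{Coherence.} We show $x\in\beta\iff x\langle k\rangle\in\beta$ by induction
on an ordinal $\lambda\ge\rk(x)$, for all stages and all $k:K'\to K$ at once.
Refinement does not raise rank, and $\beta$ is regular. It therefore suffices to
show that each $x$ of rank at most $\lambda$ has \emph{some} refinement for
which the equivalence holds.

If $x$ lies in $Y$, use coherence of $\alpha$. If $x$ has a refinement of
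smaller rank, use the induction hypothesis. Otherwise, by
Lemma~\ref{lem:progress}, $x=\fcom(b,t)\longmapsto\kcap(b)$. Write $(b_0,t_0)$
for the core of $(b,t)$, and $\phi_0$ for the sieve of $b_0$. By \eqref{eq:step}
and the induction hypothesis for $\kcap(b)$,
\[
x\in\beta\iff\kcap(b)\in\beta\iff\kcap(b)\langle k\rangle\in\beta,
\]
and the same holds after any refinement. We compare the last probe with
$x\langle k\rangle$, by cases on the effect of $k$ on the core.
\begin{enumerate}
\item $(b_0,t_0)k$ is irreducible.

Then $x\langle k\rangle\longmapsto\kcap(b)\langle k\rangle$, and \eqref{eq:step}
applies.

\item $t_0k$ is constantly $\e$.

Then $x\langle k\rangle=\kcap(b)\langle k\rangle$, because $t=t_0\,\pr$.

\item $k^*\phi_0$ is maximal.

Then the sieve of the open box $b\langle k\rangle$ contains $d\times K'$ for all
$d\in A_g$. By Lemma~\ref{lem:density}, we may refine so that this sieve is
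maximal. The probe $w_{b\langle k\rangle}$ is then an entry of the original box
$b$, so its rank is less than $\lambda$. By \eqref{eq:filler}, both
$x\langle k\rangle$ and $\kcap(b)\langle k\rangle$ are substitution instances of
it. The induction hypothesis for $w_{b\langle k\rangle}$ completes the proof.
\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Invariance]\label{thm:inv}
If $f:Y\to Y'$ is a $\Phi$-equivalence, then $f^*:\Dec(Y')\to\Dec(Y)$ is
bijective.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:llp} and~\ref{lem:free}, the inclusions $Y\subseteq RY$ and
$Y'\subseteq RY'$ are $\Phi$-equivalences, and $f$ extends to a map
$f':RY\to RY'$. This is a $\Phi$-equivalence between fibrant objects, so by the
Yoneda lemma it is invertible up to zigzags of homotopies. By
Lemma~\ref{lem:homotopy}, $f'$ acts bijectively on decisions. So do the two
inclusions, by Lemma~\ref{lem:coherent}.
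\end{proof}

\section{Types}\label{sec:types}

We keep the notation of Section~\ref{sec:probes}. Let $X=\NQ/A$, so that $X(L)$
consists of the live maps $L\to DP$ and a base point $*$. We show that $X$ has a
nontrivial decision and derive Theorems~\ref{thm:sep} and~\ref{thm:spaces}.

\subsection{A rigid probe}

For each stage $g:M\to N$ and each $K$, the composite
$DM\times K\to DM\to DP$ of the projection and $Dg$ is live. It is a probe in
$X$ with core $*$, and we call such probes \emph{generic}. Refinements and
substitution instances of generic probes are generic. The converse for
substitution is the reason for the definition of $D$.

\begin{lemma}\label{lem:face}
For every stage $g:M\to N$ and every $e\in DP$, there is a map $d:L\to DM$ in
$\Lat$ whose image is $\{z\mid Dg(z)\ne e\}$, such that $g$ factors through
$\pi\circ Dg\circ d$.
\end{lemma}
\begin{proof}
If $e$ is $\lo$ or $\hi$, then $DM\setminus\{e\}$ is a lattice containing
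$M\times\{0\}$, and we take its inclusion. If $e=(n,j)$, let
\[
L=\{\lo,\hi\}\cup(M\times\{1-j\})\cup\{(m,j)\mid g(m)\ne n\}.
\]
Order $L$ so that $\lo$ is least, $\hi$ is greatest, $M\times\{1-j\}$ is a copy
of $M$, and there are no other comparisons. This is a lattice, and its inclusion
into $DM$ is monotone. On the copy of $M$, the map $\pi\circ Dg\circ d$ is $g$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $x$ is a probe in $X$ and $x\langle k\rangle$ is generic, then $x$ is
generic.
\end{lemma}
\begin{proof}
Since $x\ne*$, it is a live map $h:DM\times K\to DP$. Choosing $\kappa$ in the
image of $k$, we have $h(-,\kappa)=Dg$.

The core $c$ of $x$ is $*$. Otherwise $c$ would be a live map, and the probe
condition at the vertices of $DM$ would give $h(z,\kappa)=c(\kappa)$ for all
$z$, although $Dg$ is not constant. Hence $h\circ(d\times K)$ is dead for every
$d\in A_g$.

Suppose that $e=h(z,\kappa')$ differs from $Dg(z)$ for some $z$ and $\kappa'$.
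Take $d$ from Lemma~\ref{lem:face} for this $e$. Then $d\in A_g$, because
$Dg\circ d$ misses $e$. The map $h\circ(d\times K)$ takes every value other than
$e$ at $\kappa$. It also takes the value $e$ at $\kappa'$, because $z$ is in the
image of $d$. So it is surjective. Moreover, $g\notin S$ factors through
$\pi\circ h\circ(d\times K)$, so the latter is not in $S$. Thus
$h\circ(d\times K)$ is live, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $\gamma$ be the set of probes in $X$ all of whose refinements have a generic
refinement. Then $\gamma$ is a decision. It contains every generic probe, and no
probe that is constantly $*$.
\end{lemma}
\begin{proof}
Regularity and the last sentence are immediate from the definition. By
Lemma~\ref{lem:rigid}, $x[a]$ is generic if and only if
$x\langle k\rangle[a]$ is, which gives coherence.
\end{proof}

\subsection{Separation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
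If $\Psi\subseteq\Phi$, then every $\Phi$-fibrant object is $\Psi$-fibrant, so
every $\Psi$-equivalence is a $\Phi$-equivalence. Otherwise, choose
$S\in\Psi\setminus\Phi$ and apply the preceding constructions to $\Phi$ and $S$.

First, $A\subseteq\NQ$ is a $\Psi$-cofibration. For an element $z$ of a lattice
$L$, the characteristic functions of $\{z'\ge z\}$ and $\{z'>z\}$ are maps
$L\to\I$ that differ only at $z$. Since $\Psi$ has diagonals, it contains the
sieve $\mu_z$ of maps that miss $z$. The sieve on which $f:L\to DP$ becomes dead
is
\[
(\pi f)^*S\ \cup\ \bigcup_{e\in DP}\ \bigcap_{f(z)=e}\mu_z,
\]
and this belongs to $\Psi$.

Let $C'=(\NQ\times\I)/(A\times\{0\})$, and let $C\subseteq C'$ be the image of
$(A\times\I)\cup(\NQ\times\{1\})$. This inclusion is a pushout of a $\Psi$-box,
so it is a $\Psi$-equivalence by Lemma~\ref{lem:llp}. The projection $C'\to X$
is a homotopy equivalence, with section $f\mapsto(f,0)$ and homotopy
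$((f,i),j)\mapsto(f,i\wedge j)$. Hence the composite $q:C\to X$ is a
$\Psi$-equivalence.

No probe $x$ in $C$ has $qx$ generic. For if it did, $x$ would lie outside the
image of $A\times\I$, and so would be $(f,1)$ with $f(z,\kappa)=Dg(z)$. But
$\NQ\times\{1\}$ embeds in $C$, so the probe condition at the vertices of $DM$
would make $Dg$ constant.

It follows that $q^*\gamma=\emptyset=q^*\emptyset$, whereas
$\gamma\ne\emptyset$. By Theorem~\ref{thm:inv}, $q$ is not a $\Phi$-equivalence.
\end{proof}

\subsection{Spaces and excluded middle}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
Choose a classifier $\Phi\supseteq\Phi_0$ and a sieve $S\notin\Phi$, and form
$X$. Every $\Phi$-fibration is a $\Phi_0$-fibration, and every
$\Phi_0$-equivalence is a $\Phi$-equivalence.

For part (1), recall that $P$ has distinct least and greatest elements. Thus
$P\times\I$ is not a chain, and no map $[n]\to DP$ is surjective. So $i^*X$ is a
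point. A generic probe and the constant probe $*$, with the same stage and
parameter, have the same image in $1$, and $\gamma$ contains only the first.
Hence $\gamma$ is not in the image of $\Dec(1)$. By Theorem~\ref{thm:inv},
$X\to1$ is not a $\Phi$-equivalence, and so not a $\Phi_0$-equivalence.

For part (2), take any model structure for $\Phi_0$. The functor $i^*$ preserves
monomorphisms and sends boxes to anodyne extensions. Its right adjoint therefore
sends Kan fibrations to $\Phi_0$-fibrations, and $i^*$ is left Quillen. A
Quillen adjunction induces an adjunction of underlying $\infty$-categories
\citep{mg16}. All objects being cofibrant, the induced left adjoint is computed
by $i^*$, and it preserves the terminal object.

Suppose its domain were equivalent to spaces. A colimit-preserving functor out
of spaces is determined by its value at the point \citep[Theorem
5.1.5.6]{lurie}, so the induced functor would be an equivalence. Then $X\to1$
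would be a weak equivalence, contradicting part (1).

For part (3), let $Z=RX$, formed using $\Phi$. Let $p:T\to Z$ be the truncated
free extension of the base point $1\to Z$. By Lemma~\ref{lem:filling}, $Z$ is
fibrant, and $p$ is a fibration and a family of propositions.

By Lemma~\ref{lem:coherent}, $\gamma$ extends to a nonempty decision $\gamma'$
on $Z$. The decision $p^*\gamma'$ restricts to the empty decision on
$1\subseteq T$, by Lemma~\ref{lem:gamma}. By Lemma~\ref{lem:unique} it is empty.
If $p$ had a section $s$, then $\gamma'=s^*p^*\gamma'$ would be empty as well.
So $p$ has no section.

On the other hand, every vertex of $Z$ is joined to $*$ by a zigzag of edges.
This follows by induction on rank, since $X$ has one vertex and a vertex
$\fcom(b,t)$ is joined to $\kcap(b)$ by the edge $\fcom(b,-)$. Lifting these
edges shows that $T$ has a vertex over every vertex of $Z$. The type $\neg T$ is
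the exponential $\emptyset^T$ over $Z$. It has no vertices, so it is empty, and
$\neg\neg T\to Z$ is an isomorphism. Thus $\neg\neg T$ has a section. Excluded
middle for the proposition $T$ would turn it into a section of $T$.
\end{proof}

\section{Small languages}\label{sec:small}

A countable language need not be a classifier, and closing it under
Definition~\ref{def:classifier}(4) might conceivably produce all sieves. To rule
this out, we construct a dense chain of lattices and show that a small language
cannot detect all its cuts.

For a rational $t=m/n\in[2,3]$ in lowest terms, the \emph{circular clique} $G_t$
is the graph with vertices $0,\dots,m-1$ in which $i$ and $j$ are adjacent when
$n\le|i-j|\le m-n$. In particular, $G_3$ is a triangle. We use the theorem of
\citet{bh90} that there is a graph homomorphism $G_s\to G_t$ if and only if
$s\le t$. Below, $s,t,u$ range over the rationals in $[2,3]$.

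\begin{lemma}\label{lem:chain}
There are lattices $C_t$ and maps $c_{st}:C_s\to C_t$ for $s\le t$, with
$c_{tt}=\id$ and $c_{tu}c_{st}=c_{su}$, such that $c_{t3}$ does not factor
through $c_{s3}$ when $s<t$.
\end{lemma}
\begin{proof}
First choose homomorphisms $G_s\to G_t$ satisfying the two equations. Finitely
many of the equations can be satisfied by choosing a homomorphism between each
two consecutive indices involved and composing. The sets of homomorphisms are
finite, so all the equations can be satisfied by compactness.

Let $C_t$ consist of the vertices and edges of $G_t$ ordered by incidence,
together with a least and a greatest element. This is a lattice, because two
distinct vertices share at most one edge and two distinct edges share at most
one vertex. The homomorphisms induce the maps $c_{st}$.

Suppose $c_{t3}=c_{s3}h$. Then $h$ sends vertices to vertices and edges to
edges. The two ends of an edge have distinct images in $G_3$, and hence distinct
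images under $h$. So $h$ gives a homomorphism $G_t\to G_s$, and $t\le s$.
\end{proof}

For a sieve $\phi$ on $L$ and a map $f:C_u\times K\to L$, put
\[
J(\phi,f)=\{s\le u\mid f\circ(c_{su}\times K)\in\phi\}.
\]
This set is downward closed. Call its supremum a \emph{threshold} of $\phi$,
taking $\sup\emptyset=2$. Since $\Lat$ is countable, each sieve has only
countably many thresholds. For irrational $r\in(2,3)$, let $\Phi_r$ be the set
of sieves of which $r$ is not a threshold.

\begin{lemma}\label{lem:cut}
The set $\Phi_r$ is not $\Omega$. If it contains the end points of $\I$, then it
is a classifier.
\end{lemma}
\begin{proof}
Let $S_r$ be the sieve on $C_3$ generated by the $c_{s3}$ with $s<r$. By
Lemma~\ref{lem:chain}, $J(S_r,\id)=\{s\mid s<r\}$, so $S_r\notin\Phi_r$.

Closure under pullback, union and $\forall_\I$ follows from
\begin{gather*}
J(a^*\phi,f)=J(\phi,af),\qquad
J(\phi\cup\psi,f)=J(\phi,f)\cup J(\psi,f),\\
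J(\forall_\I\phi,f)=J(\phi,f\times\I).
\end{gather*}
For condition (4), let $\psi\subseteq\phi$ with $\phi\in\Phi_r$ and
$a^*\psi\in\Phi_r$ for all $a\in\phi$. Suppose $\sup J(\psi,f)=r$. Then
$\sup J(\phi,f)>r$, so $a=f\circ(c_{tu}\times K)$ belongs to $\phi$ for some
$t>r$. But $J(a^*\psi,\id)=J(\psi,f)$ has supremum $r$, contradicting
$a^*\psi\in\Phi_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\Phi_0$ have cardinality less than $2^{\aleph_0}$. Its sieves, together
with the diagonal, have fewer than $2^{\aleph_0}$ thresholds in all. For any
other irrational $r\in(2,3)$, Lemma~\ref{lem:cut} shows that $\Phi_r$ is a
classifier with diagonals, containing $\Phi_0$ and different from $\Omega$.

There are $2^{\aleph_0}$ such $r$. If $\Phi_{r'}=\Phi_r$, then $r'$ is one of
the countably many thresholds of $S_r$. So $r\mapsto\Phi_r$ is countable-to-one,
and takes $2^{\aleph_0}$ values.
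\end{proof}

\section{Future work}

\paragraph{Abstract equivalences}

Theorem~\ref{thm:sep} distinguishes the homotopy theories as localizations of
one category. It leaves open whether two different classifiers, neither of them
$\Omega$, can present abstractly equivalent $\infty$-categories.

\paragraph{Other cube categories}

The evaluation argument of Section~\ref{sec:probes} uses little about lattices.
The rigid quotient uses more, since Lemma~\ref{lem:face} needs lattices with
prescribed images. An analogue for De Morgan cubes would show whether the face
formulas of \citet{cchm} give the same homotopy theory there as all
monomorphisms do.

\paragraph{Constructive models}

Theorem~\ref{thm:small} applies to the recursive sieves, viewed from a classical
metatheory. It does not directly apply to the decidable sieves of a constructive
metatheory, which classically are all of $\Omega$. It would be useful to know
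which parts of the obstruction can be carried out inside a realizability model.

\end{document}
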